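\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[The mean-field Heisenberg ferromagnet]{The mean-field quantum Heisenberg ferromagnet via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Alon and Kozma for the magnetisation of the mean-field quantum Heisenberg ferromagnet, and for the weighted number of cycles of each length. After a change of variable the quantities involved become polynomials. Each is determined by at most two of its coefficients and by its leading term at time zero, which is a count of trees. We also give short proofs of the accompanying character decomposition and of the phase transition.
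\end{abstract}

\maketitle

\section{Introduction}

The quantum Heisenberg ferromagnet can be described entirely in terms of a card shuffle. Place a card on each vertex of a graph and let neighbouring cards trade places at random times. T\'oth \cite{T93} showed that the magnetisation of the spin system can be read from the cycles of the resulting permutation, provided each cycle is given the weight $2$.

For the complete graph, the mean-field case, one may ask for exact answers. The spin system was solved by T\'oth \cite{T90} and Penrose \cite{P91}, and the shuffle was diagonalised by Diaconis and Shahshahani \cite{DS}. Using a character decomposition from \cite{AK13}, Berestycki and Kozma \cite{BK} wrote the expected number of cycles of a given length, without weights, in terms of an incomplete Beta integral. Alon and Kozma \cite{AK21} then did the same with the weights, and obtained a closed formula for the magnetisation.

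Both \cite{BK} and \cite{AK21} calculate every term of a long alternating sum over Young diagrams, and then add the terms up. Our purpose is to prove the results of \cite{AK21} while calculating at most two terms of each such sum.

\subsection{The interchange process}

Give each edge of the complete graph on $\{1,\dotsc,n\}$ an independent Poisson clock of rate $1$. The \emph{interchange process} $\pi(t)\in\Sym_n$ starts at the identity, and is multiplied on the left by $(ij)$ whenever the clock of $\{i,j\}$ rings. Write $\alpha_k$ for the number of $k$-cycles of a permutation and $\alpha=\sum_k\alpha_k$. For a function $f$ on $\Sym_n$ we abbreviate $\E f(\pi(t))$ to $\E f$. The partition function $Z$ and the magnetisation $m\ge0$ are defined by
\begin{equation}\label{eq:Zm}
Z(t)=\E(2^\alpha),\qquad m^2(t)=\frac1{Z(t)}\sum_{k=1}^nk^2\,\E(\alpha_k2^\alpha).
\end{equation}
We follow the numbering of the three theorems in the arXiv version of \cite{AK21}. The first is the phase transition, which goes back to \cite{T90,P91}.

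\begin{thm}\label{thm:phase}
Fix $\tau>0$. If $\tau<2$ then $m(t)\le C\sqrt n$ for all $t\le\tau/n$. If $\tau>2$ then $m(t)\ge cn$ for all $t\ge\tau/n$. The constants $C,c>0$ depend only on $\tau$.
\end{thm}

The second is the exact formula. It is the main theorem of \cite{AK21} and our main concern.

\begin{thm}\label{thm:precise}
For $1\le k\le n$ and $0\le b\le(n-k)/2$ put $a=n-k-b$ and $y=e^{-tk}$. Define
\[
\psi(0,k,t)=(a+1)\binom nk\left[y^{n-k+1}(1-y)^{k-1}+k\int_y^1x^{n-k}(1-x)^{k-1}\,dx\right]
\]
and, when $b>0$,
\begin{align*}
\psi(b,k,t)&=(a+1-b)\binom{n}{k-1,a+1,b}e^{-t(ab+b)}\Biggl[\frac{a+1-b}{k}\,y^{a+b+2}(1-y)^{k-1}\\
&\qquad\qquad+(a+1-b+k)\,y^{b}\int_y^1x^{a+1}(1-x)^{k-1}\,dx\\
&\qquad\qquad+(a+1-b-k)\,y^{a+1}\int_y^1x^{b}(1-x)^{k-1}\,dx\Biggr].
\end{align*}
Then for all $t\ge0$,
\[
\E(\alpha_k2^\alpha)=\frac2k\sum_b\psi(b,k,t)\qquad\text{and}\qquad
m^2(t)=n\,\frac{\sum_{b,k}k\,\psi(b,k,t)}{\sum_{b,k}\psi(b,k,t)}.
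\]
\end{thm}

\subsection{Characters of the symmetric group}

For a partition $\lambda\vdash n$, let $\chi_\lambda$ be the corresponding irreducible character of $\Sym_n$ and $d_\lambda$ its dimension. We identify $\lambda$ with its Young diagram, in which $(i,j)$ is the box in row $i$ from the top and column $j$ from the left. The \emph{content} of this box is $j-i$. A \emph{border strip} is an edge-connected skew diagram containing no $2\times2$ square. Its boxes form a path in which every step goes right or up. Put $\varepsilon(\lambda,\mu)=(-1)^{h-1}$ if $\mu\subset\lambda$ and $\lambda\setminus\mu$ is a border strip with $h$ rows, and $\varepsilon(\lambda,\mu)=0$ otherwise. The third theorem is an identity of functions on $\Sym_n$.

\begin{thm}\label{thm:characters}
For $1\le k\le n$ we have $\alpha_k2^\alpha=\sum_{\lambda\vdash n}a_{\lambda,k}\chi_\lambda$, where
\[
a_{\lambda,k}=\frac2k\sum_{[a,b]\vdash n-k}(a+1-b)\,\varepsilon(\lambda,[a,b]).
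\]
\end{thm}

(The arXiv version of \cite{AK21} states this with a single term in place of the sum. Two terms may occur, for example when $\lambda=[2,1]$ and $k=1$, and the sum is what is proved and used there.)

Apart from the orthonormality of characters, we take three textbook facts from representation theory. Each is also used, in some form, in \cite{AK21}.

\smallskip\noindent\emph{Young's rule for two rows} \cite[theorem 2.11.2]{Sagan}. For $\pi\in\Sym_n$ and $0\le j\le n$,
\begin{equation}\label{eq:young}
\#\{S\subseteq\{1,\dotsc,n\}:|S|=j,\ \pi(S)=S\}=\sum_{[a,b]\vdash n:\ b\le j\le a}\chi_{[a,b]}(\pi).
\end{equation}

\smallskip\noindent\emph{The Murnaghan--Nakayama rule} \cite[theorem 4.10.2]{Sagan}. If $\pi\in\Sym_n$ consists of a $k$-cycle and a permutation $\sigma$ of the other $n-k$ points, then
\begin{equation}\label{eq:MN}
\chi_\lambda(\pi)=\sum_{\nu\vdash n-k}\varepsilon(\lambda,\nu)\chi_\nu(\sigma).
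\end{equation}

\smallskip\noindent\emph{Frobenius' content formula} (see \cite[lemma 7]{DS}). The sum of all transpositions acts in the representation $\lambda$ as a scalar, equal to the sum of the contents of $\lambda$. The law of $\pi(t)$ is the element $\exp\big(t\sum_{i<j}((ij)-\mathrm{id})\big)$ of the group ring, so this gives
\begin{equation}\label{eq:rho}
\E\chi_\lambda=d_\lambda e^{-t\rho(\lambda)},\qquad\rho(\lambda)=\binom{|\lambda|}2-\sum_{(i,j)\in\lambda}(j-i).
\end{equation}

The only values of $d$ and $\rho$ that we shall need are
\begin{equation}\label{eq:tworows}
d_{[a,b]}=\frac{(a+b)!\,(a+1-b)}{(a+1)!\,b!},\qquad\rho([a,b])=ab+b.
\end{equation}
The first is $\binom{a+b}b-\binom{a+b}{b-1}$, by (\ref{eq:young}) at the identity, and the second is $\binom{a+b}2-\binom a2-\binom b2+b$.

\subsection{Interpolation}

Let us describe the proof of theorem \ref{thm:precise}. We start as in \cite{AK21}, by splitting $\E(\alpha_k2^\alpha)$ into one sum for each $[a,b]\vdash n-k$, taken over the border strips of size $k$ which can be added to $[a,b]$. At this point Alon and Kozma list the strips by a wrapping process, follow their signs and dimensions through hook numbers, and sum the result using partial fractions. For $b=0$ they appeal to \cite{BK}.

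All these steps can be skipped. The contents along a strip are consecutive integers, so the sum is, up to a known factor, a polynomial in $y=e^{-tk}$. The strips which reach below the rows of $[a,b]$ contribute only to $k$ consecutive powers of $y$, and we treat these $k$ coefficients as unknowns. Now, a $k$-cycle cannot be made with fewer than $k-1$ transpositions, and it is made with $k-1$ exactly when they form a tree. This gives the first $k$ Taylor coefficients at $y=1$, and they determine the unknowns. The incomplete Beta integrals appear because they solve this interpolation problem.

The closest precedent known to us is due to Douvropoulos \cite{Dou}. He counts factorisations of a Coxeter element into reflections by identifying a polynomial in an exponential variable from its degree, its constant term and its order of vanishing at $1$. We adapt this idea to a cycle which occupies only some of the points. The relation between trees and transpositions is due to D\'enes \cite{Den}. Our proof of theorem \ref{thm:characters} works by deleting a cycle, as does Hultman's short proof \cite{Hul} of the unweighted decomposition of \cite{AK13}. Our proof of theorem \ref{thm:phase} is a variant of the decomposition by total spin, for which see \cite{T90,P91,BFU}.

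\subsection{Notation}

Partitions are padded with zeros, so $[a,b]\vdash N$ means $a\ge b\ge0$ and $a+b=N$. We allow $N=0$, in which case $\Sym_0$ is the trivial group and $\chi_{[0,0]}=1$. In \S\ref{sec:characters} and \S\ref{sec:expectation} the numbers $1\le k\le n$ are fixed, $N=n-k$ and $y=e^{-tk}$. The constants implicit in $O(\cdot)$ may depend on $n$.

\section{The decomposition into characters}\label{sec:characters}

For $\mu\vdash N$ define a class function on $\Sym_n$ by
\[
f_\mu(\pi)=k\sum_A\chi_\mu(\pi|_{A^c}),
\]
where $A$ runs over the orbits of $\pi$ of size $k$.

\begin{lem}\label{lem:f}
We have
\[
\alpha_k2^\alpha=\frac2k\sum_{[a,b]\vdash N}(a+1-b)f_{[a,b]}\qquad\text{and}\qquad
f_\mu=\sum_{\lambda\vdash n}\varepsilon(\lambda,\mu)\chi_\lambda.
\]
\end{lem}

\begin{proof}
A permutation $\sigma\in\Sym_N$ has $2^{\alpha(\sigma)}$ invariant sets, so summing (\ref{eq:young}) over $j$ gives
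\begin{equation}\label{eq:2alpha}
2^{\alpha(\sigma)}=\sum_{[a,b]\vdash N}(a+1-b)\chi_{[a,b]}(\sigma).
\end{equation}
Take $\sigma=\pi|_{A^c}$, which has one cycle fewer than $\pi$, and sum over $A$. This is the first identity.

For the second, note that a permutation with a marked $k$-cycle is given by one of $\binom nk(k-1)!=n!/(k\,N!)$ cycles and a permutation $\sigma$ of the other points. Hence (\ref{eq:MN}) and orthonormality show that the coefficient of $\chi_\lambda$ in $f_\mu$ is
\[
\frac1{n!}\sum_{\pi\in\Sym_n}f_\mu(\pi)\chi_\lambda(\pi)
=\frac1{N!}\sum_{\sigma\in\Sym_N}\chi_\mu(\sigma)\sum_{\nu\vdash N}\varepsilon(\lambda,\nu)\chi_\nu(\sigma)
=\varepsilon(\lambda,\mu).\qedhere
\]
\end{proof}

Inserting the second identity into the first proves theorem \ref{thm:characters}.\qed

\section{The expectation of \texorpdfstring{$f_\mu$}{f} at time \texorpdfstring{$t$}{t}}\label{sec:expectation}

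We begin with small $t$.

\begin{lem}\label{lem:trees}
As $t\to0$ we have $\E f_\mu=\binom nkd_\mu(kt)^{k-1}+O(t^k)$.
\end{lem}

\begin{proof}
Fix a set $A$ of size $k$. Outside an event of probability $O(t^k)$, there are at most $k-1$ rings by time $t$. An orbit of $\pi(t)$ lies in one component of the graph of edges that rang. So, outside this event, $A$ can be an orbit only if these edges form a tree with vertex set $A$, each having rung once. Conversely, if they do, then every ring merges two different cycles, so $A$ is an orbit and $\pi(t)|_{A^c}$ is the identity. By Cayley's formula there are $k^{k-2}$ trees on $A$. Each occurs with probability $t^{k-1}e^{-t\binom n2}$, and when it does, $A$ contributes $kd_\mu$ to $f_\mu$. Summing over $A$ gives the claim.
\end{proof}

For an integer $l\ge0$ define the polynomial
\[
B_l(y)=\frac{(l+k)!}{l!\,(k-1)!}\int_y^1x^l(1-x)^{k-1}\,dx.
\]
Clearly $B_l(y)=O((1-y)^k)$ as $y\uparrow1$. By Euler's Beta integral $B_l(0)=1$, so $1-B_l(y)$ is the same expression with $\int_0^y$ in place of $\int_y^1$. Hence
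\begin{equation}\label{eq:span}
1-B_l(y)\text{ is a linear combination of }y^{l+1},\dotsc,y^{l+k}.
\end{equation}
The next lemma is the main step. We state it for any number $r$ of rows, so that it covers both cases of theorem \ref{thm:precise}.

\begin{lem}\label{lem:main}
Let $\mu\vdash N$ have at most $r$ rows. Let $D_i$ be the sum of $\varepsilon(\lambda,\mu)d_\lambda$ over the $\lambda\vdash n$ obtained from $\mu$ by adding a border strip whose lowest row is row $i$. Then
\begin{equation}\label{eq:main}
e^{t\rho(\mu)}\,\E f_\mu=\binom nkd_\mu\,y^{N+r}(1-y)^{k-1}+\sum_{i=1}^rD_i\,y^{N+i-1-\mu_i}B_{\mu_i+r-i}(y).
\end{equation}
\end{lem}

\begin{proof}
A border strip $\lambda\setminus\mu$ with lowest row $i$ starts at the box $(i,\mu_i+1)$, and each step right or up raises the content by $1$. Its contents therefore add up to $k(\mu_i+1-i)+\binom k2$. Since $\binom n2-\binom N2=kN+\binom k2$, we get
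\[
\rho(\lambda)-\rho(\mu)=k(N+i-1-\mu_i).
\]
Further, $\lambda$ has at most $r+k$ rows. So by lemma \ref{lem:f} and (\ref{eq:rho}), the left-hand side of (\ref{eq:main}) is the polynomial
\[
P(y)=\sum_{i=1}^{r+k}D_i\,y^{N+i-1-\mu_i}.
\]

Let $Q(y)$ be the right-hand side of (\ref{eq:main}). Then $P-Q$ is a linear combination of
\[
y^{N+r},\dotsc,y^{N+r+k-1}.
\]
Indeed, this holds for the first term of $Q$. It holds for the terms of $P$ with $i>r$, because there $\mu_i=0$. For $i\le r$ it holds for the difference of the two terms containing $D_i$, by (\ref{eq:span}).

Now let $t\to0$, so that $1-y=kt+O(t^2)$. Both $P$ (by lemma \ref{lem:trees}) and $Q$ are equal to $\binom nkd_\mu(1-y)^{k-1}+O((1-y)^k)$. Thus $(P-Q)/y^{N+r}$ is a polynomial of degree less than $k$ which is divisible by $(1-y)^k$, and so $P=Q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:precise}]
By lemma \ref{lem:f}, the formula for $\E(\alpha_k2^\alpha)$ will follow from
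\begin{equation}\label{eq:psi}
(a+1-b)\,\E f_{[a,b]}=\psi(b,k,t).
\end{equation}
If $b=0$, use lemma \ref{lem:main} with $r=1$. Here $d_\mu=1$, $\rho(\mu)=0$ and $D_1=d_{[n]}=1$, so $\E f_{[a]}=\binom nky^{a+1}(1-y)^{k-1}+B_a(y)$. The constant in $B_a$ is $k\binom nk$, and we get (\ref{eq:psi}).

If $b>0$, use lemma \ref{lem:main} with $r=2$:
\begin{multline}\label{eq:three}
e^{t(ab+b)}\,\E f_{[a,b]}=\binom nkd_{[a,b]}\,y^{a+b+2}(1-y)^{k-1}\\
+D_1y^bB_{a+1}(y)+D_2y^{a+1}B_b(y).
\end{multline}
The only strip starting in row $1$ gives $\lambda=[a+k,b]$. A strip starting in row $2$ either stays there or steps up in column $a+1$. Hence $D_2=d_{[a,b+k]}$ if $b+k<a+1$, $D_2=-d_{[b+k-1,a+1]}$ if $b+k>a+1$, and $D_2=0$ if $b+k=a+1$. In all cases, by (\ref{eq:tworows}),
\[
D_1=\frac{n!\,(a+1-b+k)}{(a+1+k)!\,b!},\qquad D_2=\frac{n!\,(a+1-b-k)}{(a+1)!\,(b+k)!}.
\]
Including the constants in $B_{a+1}$ and $B_b$, the three coefficients in (\ref{eq:three}) are thus $\binom n{k-1,a+1,b}$ times $(a+1-b)/k$, $a+1-b+k$ and $a+1-b-k$ respectively. This is again (\ref{eq:psi}).

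Finally, (\ref{eq:Zm}) now gives $Zm^2=2\sum_{b,k}k\,\psi(b,k,t)$, while $\sum_kk\alpha_k=n$ gives $nZ=2\sum_{b,k}\psi(b,k,t)$. Dividing, we get the formula for $m^2$.
\end{proof}

\begin{rmrk}
Since $f_{[n-k]}=k\alpha_k$, the case $b=0$ also reproves \cite[theorem 1]{BK}, which is obtained there by separate calculations for $k\le n/2$ and $k>n/2$.
\end{rmrk}

\section{Proof of theorem \ref{thm:phase}}

In \cite{AK21} the phase transition is deduced by estimating the terms $\psi(b,k,t)$. It is quicker to sum over $k$ first. Only diagrams with two rows survive, and $m^2$ is expressed by a ratio of two moments in the classical Curie--Weiss model on $n+1$ sites. (That the two models have the same limiting free energy is noted in \cite{BFU}.)

\begin{lem}\label{lem:CW}
Let $X$ be a sum of $n+1$ independent uniform signs $\pm1$. Then
\[
3m^2(t)+1=\frac{\E\big(X^4e^{tX^2/4}\big)}{\E\big(X^2e^{tX^2/4}\big)}.
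\]
\end{lem}

\begin{proof}
If $S$ is a uniformly chosen invariant set of a given permutation, then $n-2|S|$ is the sum of the cycle lengths with independent signs, so its mean square is $\sum_kk^2\alpha_k$. Writing $s=a+1-b$, we get from (\ref{eq:young})
\[
2^\alpha\sum_kk^2\alpha_k=\sum_{[a,b]\vdash n}\chi_{[a,b]}\sum_{j=b}^a(n-2j)^2=\sum_{[a,b]\vdash n}\frac{s^3-s}3\,\chi_{[a,b]}.
\]
With (\ref{eq:2alpha}), used for $\Sym_n$, this shows that $3m^2+1=\sum s^3\,\E\chi_{[a,b]}\big/\sum s\,\E\chi_{[a,b]}$. By (\ref{eq:rho}) and (\ref{eq:tworows}),
\[
\E\chi_{[a,b]}=\frac s{n+1}\binom{n+1}b\,e^{-t((n+1)^2-s^2)/4}.
\]
The lemma follows, since $s=n+1-2b$ runs over the positive values of $|X|$ and $\mathbb P(|X|=s)=2^{-n}\binom{n+1}b$.
\end{proof}

We shall also use the trivial bounds $1\le m\le n$.

\subsection*{The case \texorpdfstring{$\tau>2$}{tau larger than 2}}

The function $F(t)=\log\E e^{tX^2/4}$ is convex and $F(0)=0$. Let $t\ge t_0=\tau/n$. Lemma \ref{lem:CW} and the Cauchy--Schwarz inequality give
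\[
4m^2\ge3m^2+1\ge\frac{\E\big(X^2e^{tX^2/4}\big)}{\E\big(e^{tX^2/4}\big)}=4F'(t)\ge\frac{4F(t_0)}{t_0}.
\]
Since $\tau>2$, we may fix a small $h>0$ for which $\gamma=\log\cosh h-h^2/\tau$ is positive. From $t_0X^2/4\ge hX-h^2/t_0$ we get
\[
F(t_0)\ge(n+1)\log\cosh h-nh^2/\tau\ge\gamma n.
\]
Hence $m^2\ge\gamma n^2/\tau$.

\subsection*{The case \texorpdfstring{$\tau<2$}{tau smaller than 2}}

Let $g$ be a standard Gaussian variable. Each moment of a uniform sign lies between $0$ and the corresponding moment of $g$, so expanding the power gives $\E X^{2j}\le(n+1)^j\,\E g^{2j}$ for all $j$. Put $u=t(n+1)/2$. If $u<1$, expanding the exponential shows that the numerator in lemma \ref{lem:CW} is at most
\[
(n+1)^2\,\E\big(g^4e^{ug^2/2}\big)=3(n+1)^2(1-u)^{-5/2}.
\]
The denominator is at least $\E X^2=n+1$, so $m^2\le(n+1)(1-u)^{-5/2}$. For $t\le\tau/n$ we have $u\le(2+\tau)/4<1$ once $n$ exceeds some $n_0(\tau)$, and smaller $n$ are covered by $m\le n$. This completes the proof of theorem \ref{thm:phase}.\qed

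\end{document}
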